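\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Quasi-simple groups of space Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

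\begin{abstract}
We complete the classification of the finite quasi-simple groups that embed in the Cremona group $\Cr_3(\bbC)$, and of those that act faithfully on a rationally connected threefold.
\end{abstract}

\maketitle

\section{Introduction}
Let $2.\frakA_5$ be the binary icosahedral group. It acts faithfully on a rational threefold, and its faithful irreducible representation of dimension $4$ gives one of the two pencils of icosahedral quartic surfaces of \cite{Dolgachev}. This representation extends to the double cover $2.\frakA_6$, and the double cover $\SL_2(\bbF_7)$ of Klein's group has a similar one. In each case the centre acts trivially on $\bbP^3$. In this paper we decide whether the two larger groups can act faithfully by \emph{birational} transformations of $\bbP^3$. This finishes the solution of the same problem for all finite \emph{quasi-simple} groups, that is, perfect groups that are simple modulo the centre.

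The finite subgroups of $\Cr_2(\bbC)$ were described by I.~Dolgachev and V.~Iskovskikh \cite{DI}. Yu.~Prokhorov \cite{Simple} proved that the non-abelian finite simple subgroups of $\Cr_3(\bbC)$ are
\begin{equation}\label{six}
\frakA_5,\quad \PSL_2(\bbF_7),\quad \frakA_6,\quad \SL_2(\bbF_8),\quad \frakA_7,\quad \PSp_4(\bbF_3),
\end{equation}
and that only $\PSL_2(\bbF_{11})$ has to be added if all rationally connected threefolds are allowed. J.~Blanc, I.~Cheltsov, A.~Duncan and Yu.~Prokhorov \cite{BCDP} reduced the non-simple case to the groups $2.\frakA_5$, $3.\frakA_6$, $\SL_2(\bbF_7)$, $2.\frakA_6$ and $6.\frakA_6$, of which the first two lie in $\Cr_3(\bbC)$. They left open whether $2.\frakA_6$ and $6.\frakA_6$ act on a rationally connected threefold, and whether $\SL_2(\bbF_7)$ acts on a rational one.

We answer all three questions. We show that $2.\frakA_6$ does act faithfully on a rationally connected threefold, that $6.\frakA_6$ does not, and that every threefold of this kind with a faithful action of $2.\frakA_6$ or $\SL_2(\bbF_7)$ is irrational. Thus \emph{the finite quasi-simple subgroups of $\Cr_3(\bbC)$ are the six groups \eqref{six}, the binary icosahedral group $2.\frakA_5$ and the Valentiner group $3.\frakA_6$} (Theorem~\ref{main}). In particular, $2.\frakA_5$ is the only one whose centre has even order.

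The proof follows the fixed locus of the central involution. On a conic bundle, a parity argument shows that the generic fibre has no rational point, and the Prym variety then gives irrationality. On a Fano threefold we use the holomorphic Lefschetz formula. The treatment of baskets and of invariant anticanonical divisors goes back to \cite{Simple}, and the idea of letting a finite group act on a dual complex appears in \cite{Loginov}. Sections 5--7 overlap in part with the study of Fano threefolds in \cite{BCDP}, and we indicate where that paper is used. A general irrationality criterion for conic bundles is proved in the recent preprint \cite{CKPZ}; we do not rely on it.

\section{The three groups}
We work over $\bbC$. Throughout, $G$ is one of the groups $\SL_2(\bbF_7)$, $2.\frakA_6$, $6.\frakA_6$, and $\bar G$ is its quotient by the centre. The group $G$ has a unique involution $z$. Every involution of $\bar G$ lifts to an element with square $z$, and every four-group $V\subset\bar G$ is the image of a quaternion group $Q_8\subset G$. A Sylow $2$-subgroup of $\bar G$ is dihedral of order $8$. Every action of $G$ on $\bbP^1$ is trivial. We need the following facts (see \cite{ATLAS}).

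\begin{enumerate}
\item[(G1)] The proper subgroups of $\frakA_6$ of index at most $28$ are $\frakA_5$, $3^2{:}4$, $\frakS_4$, $3^2{:}2$, of index $6,10,15,20$. Those of $\PSL_2(\bbF_7)$ are $\frakS_4$, $7{:}3$, $\frakA_4$, $D_8$, $\bbZ/7$, $\frakS_3$, of index $7,8,14,21,24,28$.
\item[(G2)] An irreducible representation on which $z=-1$ has even dimension $\ge4$. The dimensions $4$ and $6$ occur for $\SL_2(\bbF_7)$, and $4$ and $10$ occur for $2.\frakA_6$. A non-trivial irreducible representation of dimension $\le7$ on which $z=1$ has dimension $3$, $6$ or $7$ if $\bar G=\PSL_2(\bbF_7)$, and $3$, $5$ or $6$ if $\bar G=\frakA_6$.
\item[(G3)] By the Riemann--Hurwitz formula, a smooth projective curve with a faithful action of $\bar G$ has genus $\ge8$, unless $\bar G=\PSL_2(\bbF_7)$ and the curve is Klein's quartic. Such a curve is never hyperelliptic.
\end{enumerate}

By \cite{DI} (see \cite[\S2]{BCDP}), a quasi-simple subgroup of $\Cr_2(\bbC)$ with simple quotient $\bar G$ is isomorphic to $\bar G$. Up to conjugacy it acts on a surface $S_0$ which is either $\bbP^2$ or the del Pezzo surface $w^2=f_4(x_0,x_1,x_2)$, where $f_4$ is Klein's quartic form. In both cases a four-group acts by diagonal matrices on the $x_i$ and fixes $w$, so it has a fixed point on $S_0$.

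\begin{lemma}\label{surface}
Let $G$ act faithfully on a normal projective threefold, and let $\Sigma$ be an invariant prime divisor. If $z$ fixes $\Sigma$ pointwise, then $Q_8/\langle z\rangle$ has no fixed point on a smooth projective model of $\Sigma$. In any case $\Sigma$ is not rational.
\end{lemma}

\begin{proof}
For an abelian group, the existence of a fixed point is a birational invariant of smooth projective varieties \cite[Appendix]{RY}. So we may assume that the threefold and $\Sigma$ are smooth. At a fixed point, $Q_8$ acts on the normal line to $\Sigma$ by a character. The involution $z$ acts on this line by $-1$, but it is a commutator in $Q_8$. This proves the first assertion.

The kernel of the action of $G$ on $\Sigma$ is cyclic, hence central. If $\Sigma$ is rational, then $G$ acts on it through $\bar G$, and $\Sigma$ is equivariantly birational to $S_0$. This contradicts the first assertion.
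\end{proof}

\section{Conics with an action of $G$}
Let $K=\bbC(S_0)$. A \emph{$G$-conic} is a smooth conic $C$ over $K$ with a faithful action of $G$ that covers the action of $\bar G$ on $K$. Its function field is that of a threefold with a faithful action of $G$, and this threefold is rationally connected by \cite{GHS}.

\begin{proposition}\label{exist}
For $G=2.\frakA_6$ and for $G=\SL_2(\bbF_7)$ there is a $G$-conic.
\end{proposition}

\begin{proof}
Consider the $K$-vector spaces with a semilinear action of $G$ on which $z=-1$. They are the modules over a crossed product algebra of the Galois extension $K/K^{\bar G}$. This algebra is central simple, so every module is a sum of copies of one simple module. By (G2), extension of scalars from $\bbC$ gives modules of dimensions $4$ and $10$, or $4$ and $6$. Hence the dimension of the simple module divides $2$, and there is a module $E$ of dimension $2$.

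The group $G$ acts on $S^2E^\vee$ through $\bar G$. By Galois descent, the invariant quadratic forms span this space over $K$, so one of them, say $q$, is non-degenerate. The conic
\[
w^2=q(v),\qquad (v,w)\in E\oplus K,
\]
is $G$-invariant, and $z$ acts on it by $(v,w)\mapsto(-v,w)$. So the action is faithful.
\end{proof}

\begin{proposition}\label{nopoint}
If $C$ is a $G$-conic, then $G\neq6.\frakA_6$ and $C(K)=\varnothing$.
\end{proposition}

\begin{proof}
The centre of $G$ is cyclic and acts on $C$ over $K$, with two geometric fixed points. If they are defined over $K$, each of them is $G$-invariant and defines an invariant rational surface, against Lemma~\ref{surface}. So they form one closed point, whose residue field $K'$ is a quadratic extension of $K$. A generator of the centre acts on the two tangent lines by mutually inverse roots of unity. These roots lie in $K$ and the points are conjugate, so the roots are equal. Thus the centre has order $2$.

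Suppose that $C\cong\bbP^1_K$, and let $B\subset S_0$ be the branch curve of $K'/K$. An element $g\in G$ acts on $C$ by a field automorphism followed by a matrix $M_g\in\PGL_2(K)$. The matrix $M_z$ has trace zero, so $K'=K(\sqrt{-\det M_z})$. Let $\nu$ be the valuation of a component of $B$, and let $G_\nu\subset G$ be its stabilizer. The map
\[
G_\nu\to\bbZ/2,\qquad g\mapsto \nu(\det M_g)\bmod 2,
\]
is a homomorphism, and it is non-zero on $z$. Hence $z$ is not a square in $G_\nu$, and the image of $G_\nu$ in $\bar G$ has odd order. Therefore \emph{a Sylow $2$-subgroup of $\bar G$ permutes the components of $B$ freely}.

Let $A$ be the ample generator of $\Pic(S_0)^{\bar G}$, so that $A^2=1$ or $2$. Since $\Pic(S_0)$ has no torsion, $B\sim2mA$ for some integer $m$. The free action shows that $8$ divides $B\cdot A=2mA^2$. Hence $m$ is even.

The line bundle $A$ is linearized by the perfect group $3.\frakA_6$ or $\PSL_2(\bbF_7)$, and the section $\Phi$ of $2mA$ defining $B$ is invariant. This gives an action on the double cover $w^2=\Phi$, whose function field is $K'$. It coincides with the given action on $K'$, because two liftings of an action on $K$ differ by a character of order at most $2$.

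Let $V\subset\bar G$ be a four-group; it lifts isomorphically to $3.\frakA_6$. At a point of $S_0$ fixed by $V$, choose local coordinates $s,t$ and a local generator $e$ of $A$ on which $V$ acts by sign changes. As $m$ is even, $e^m$ is invariant. So $f=\Phi/e^{2m}$ and its square root $w/e^m\in K'$ are $V$-invariant. Since $V$ permutes the components of $B$ freely, $f$ is a unit times $\prod_{g\in V}g(f_1)$ for some $f_1$. Therefore, in the field $\bbC((s))((t))$,
\[
f=cM^4(1+\text{terms of positive valuation}),
\]
where $c\in\bbC^*$ and $M$ is a monomial. The square root $\sqrt c\,M^2(1+\cdots)$ is $V$-invariant. It defines a $V$-equivariant embedding of $K'$ in $\bbC((s))((t))$, and hence a $V$-invariant valuation of $K'$ with residue field $\bbC$. Its centre on a smooth projective model of $K'$ is a fixed point of $V$. But $K'$ is the function field of an invariant divisor fixed pointwise by $z$. This contradicts Lemma~\ref{surface}.
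\end{proof}

\section{The discriminant curve}
Let $\tilde\Gamma\to\Gamma$ be a double cover of connected nodal curves satisfying Beauville's condition: the fixed points of the covering involution are exactly the nodes, and it does not exchange their branches. We use the following results of V.~Shokurov \cite[Main Theorem, 3.16, 3.17]{Shokurov}; see also \cite[\S2]{CPS}.

\begin{theorem}[V.~Shokurov]\label{prym}
{\rm(a)} If $\Gamma$ is the union of two curves meeting in two points, then the Prym variety is the product of the Prym varieties of the curves obtained from the two parts by gluing these two points.

{\rm(b)} Suppose that any two complementary subcurves of $\Gamma$ meet in at least four points, and that the Prym variety is a product of Jacobians. Then $\Gamma$ has a map of degree $2$ or $3$ to $\bbP^1$, or is obtained from a curve with a map of degree $2$ to $\bbP^1$ by gluing two points, or is a plane quintic.
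\end{theorem}

The maps in (b) contract no component. Indeed, a maximal connected contracted subcurve would meet the rest of $\Gamma$ in at most three points.

\begin{proposition}\label{irrational}
Let $C$ be a conic over $K$ whose class $\alpha\in\Br(K)$ is non-zero and $\bar G$-invariant. Then $K(C)$ is not rational over $\bbC$.
\end{proposition}

\begin{proof}
Choose an equivariant blow-up $S\to S_0$ on which the ramification curve $\Delta$ of $\alpha$ is nodal. At a node, the residues of $\alpha$ are ramified on both branches or on neither. Blowing up the nodes of the second type removes them from $\Delta$. The residues now define a double cover $\tilde\Delta\to\Delta$ satisfying Beauville's condition, and $\Delta\neq\varnothing$ because $\Br(S)=0$. There is a standard conic bundle over $S$ with generic fibre $C$ and discriminant cover $\tilde\Delta\to\Delta$ (see \cite{AM} and \cite[\S3]{Survey}). Assume that it is rational. Then $\Delta$ is connected \cite{AM}, and the Prym variety of the cover is a product of Jacobians \cite{CG}, \cite{Beauville}.

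Every vertex of the dual graph of $\Delta$ has even valence, so complementary subcurves meet in an even number of points. Call two components equivalent if they cannot be separated by removing two nodes. Collapse each equivalence class to a vertex and delete the loops. In the resulting graph any two vertices are separated by two edges and none by one edge, so every edge lies on exactly one cycle. The incidence graph of its vertices and cycles is a tree, on which $\bar G$ has a fixed vertex. Since $\bar G$ acts trivially on any invariant cycle, some equivalence class is invariant.

Take the union of the components in this class. For each cycle through the class, glue the two points at which the cycle is attached. We obtain a connected nodal curve $\Gamma$ with an action of $\bar G$. A splitting of $\Gamma$ along two points would give a splitting of $\Delta$ along two points that separates equivalent components. Hence complementary subcurves of $\Gamma$ meet in at least four points. By Theorem~\ref{prym}(a), the Prym variety of $\Gamma$ is a factor of that of $\Delta$, so it is a product of Jacobians. Thus Theorem~\ref{prym}(b) applies, and $\Gamma$ has at most five components.

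By (G1) each component is invariant. The group $\bar G$ acts faithfully on its normalization $N$, since it cannot fix a curve of $S$ pointwise. By (G3), $N$ has no map of degree $\le2$ to $\bbP^1$, and its genus is $3$ or at least $8$. It follows that $\Gamma$ is irreducible, and is trigonal or a plane quintic. If $N$ had genus $\ge8$, it would have a unique trigonal pencil; $\bar G$ would act trivially on this pencil and have orbits of length $\le3$. So $N$ is Klein's quartic.

The points of $N$ over the nodes of $\Gamma$ form an invariant set, which is empty or has at least $24$ elements. A quintic of geometric genus $3$ has three nodes, so $\Gamma$ is trigonal. The trigonal pencil on $N$ is the projection from a point, and all lines joining pairs of glued points pass through this point. These lines form an invariant set, while $\bar G$ fixes no point and no line of the plane. So $\Gamma$ has no nodes, and $\Delta=N$.

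Now $\tilde\Delta$ is a curve of genus $5$, and the invariance of $\alpha$ gives it a group of $336=84(5-1)$ automorphisms, a central extension of $\PSL_2(\bbF_7)$. A group attaining the Hurwitz bound is perfect and is generated by elements of orders $2$ and $3$. So this group is $\SL_2(\bbF_7)$. But the only involution of $\SL_2(\bbF_7)$ is central, a contradiction.
\end{proof}

\section{Invariant divisors on a Fano threefold}
In Sections 5--7, $X$ is a terminal Fano threefold with a faithful action of $G$, such that every invariant Weil divisor is $\bbQ$-Cartier and $\operatorname{rk}\Pic(X)^G=1$. We put $H=-K_X$. We write $H^0(X,H)=H^+\oplus H^-$ for the eigenspaces of $z$, and $h^\pm=\dim H^\pm$.

The group $G$ has no fixed point on $X$ \cite[\S2]{BCDP}. Hence $X$ contains no invariant rational curve. By Lemma~\ref{surface} it contains no invariant rational surface.

\begin{lemma}\label{pairs}
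Let $D\equiv\lambda H$ be a positive rational multiple of an invariant effective divisor or of an invariant linear system. If $\lambda<1$, then $(X,D)$ is klt. If $\lambda=1$, then $(X,D)$ is lc, and every divisor over $X$ with log discrepancy zero is $G$-invariant.
\end{lemma}

\begin{proof}
Suppose that $\lambda<1$ and the pair is not klt. Rescale $D$ so that the pair is lc but not klt, and let $Z$ be a minimal lc centre. By the equivariant perturbation trick \cite[Lemma 2.4.10]{CS}, we may assume that the non-klt locus is the disjoint union of the translates of $Z$. By the connectedness theorem, $Z$ is invariant. By subadjunction \cite{Subadj}, $Z$ is normal and of Fano type. So it is a point, a rational curve or a rational surface, and none of these is possible.

If $\lambda=1$, the pair is lc by the first part. On an equivariant log resolution, consider the dual complex of the divisors with log discrepancy zero. If it is not empty, it is homeomorphic to the quotient of a sphere of dimension $\le2$ by a finite orthogonal group \cite[Prop.~11]{dFKX}, \cite[Prop.~5]{KX}. So it is one or two points, a segment, a circle, a disc, $S^2$ or $\mathbb{RP}^2$. A finite group of homeomorphisms of such a space is a subquotient of $\mathrm O(3)$. Therefore $G$ acts trivially and fixes every vertex.
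\end{proof}

\begin{lemma}\label{K3}
Let $D\equiv\lambda H$ be a non-zero invariant effective Weil divisor with $\lambda\le1$. Then $\lambda=1$, and $D$ is a smooth surface on which $G$ acts through a faithful action of $\bar G$.
\end{lemma}

\begin{proof}
The pair $(X,D)$ is not klt. By Lemma~\ref{pairs}, $\lambda=1$, the pair is lc, and each component of $D$ is invariant. The normalization $D'$ of a component, together with the different, is an lc pair with numerically trivial log canonical class.

If the different is non-zero, or $D'$ has a singularity that is not Du Val, then $D'$ is birationally ruled over a curve of genus $\le1$. Genus $0$ is excluded by Lemma~\ref{surface}. In genus $1$, the group $G$ would act trivially on the base and on the fibres, and would have fixed points. So $(X,D)$ is plt by inversion of adjunction. Being ample, $D$ is connected, hence normal and irreducible. Kawamata--Viehweg vanishing gives $H^1(D,\calO_D)=0$. Thus the minimal resolution of $D$ is a K3 or an Enriques surface.

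In both cases a quasi-simple group with quotient $\bar G$, covering the image of $G$, acts on a K3 surface. By Mukai's classification \cite{Mukai} (see \cite[\S2]{BCDP}), this group is $\bar G$, and the invariant part of the Picard group has rank $1$. So there is no invariant negative definite configuration of curves, and $D$ is smooth.
\end{proof}

From now on, $F$ denotes the sum of the prime divisors fixed pointwise by $z$. If $F\neq0$, it is ample. If $F=0$, Lemma~\ref{K3} shows that $H^+$ contains no non-zero $G$-invariant vector.

Near a Gorenstein fixed point, $X$ is smooth or is a hypersurface of multiplicity $2$ in $\bbC^4$, with $z$ acting linearly. The fixed locus is the intersection of $X$ with a linear subspace, so it is equidimensional. Hence:
\begin{equation}\label{meet}
\text{\emph{a $z$-fixed curve not contained in $F$ meets $F$ only at non-Gorenstein points.}}
\end{equation}

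\section{Points of index greater than one}
We refer to \cite{Reid} for terminal singularities and their baskets. The indices of the points in the basket of $X$ satisfy
\begin{equation}\label{basket}
\sum\Bigl(r-\frac1r\Bigr)=24-H\cdot c_2(X)<24,
\end{equation}
because $H\cdot c_2(X)>0$ for a terminal Fano threefold \cite{Kawamata}, \cite{IJL}. So $X$ has at most $15$ non-Gorenstein points.

Let $P$ be one of them. Its stabilizer $G_P$ is a proper subgroup of index $\le15$, so it contains the centre of $G$. We say that $P$ is of the \emph{first kind} if the image of $G_P$ in $\bar G$ is $\frakA_5$, $\frakS_4$ or $\frakA_4$. It is of the \emph{second kind} if this image is $3^2{:}4$ or $7{:}3$. By (G1) there is no other case.

By \eqref{basket}, either $P$ is a cyclic quotient singularity of index $r\le4$, or $P$ is of the first kind and its basket consists of two points of index $2$. The liftings of $G_P$ to the index one cover form a central extension $G^\sharp$ of $G_P$ by $\mu_r$.

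\begin{lemma}\label{local}
{\rm(a)} At a point of the first kind, $X$ is one of the following:
\begin{itemize}
\item $\bbC^3/\mu_r$, with weights $(1,1,-1)$ in coordinates $u_1,u_2,x$;
\item $\{\varphi=0\}/\mu_2$, with weights $(1,1,1,0)$ in coordinates $u_1,u_2,x,y$, where $\varphi(0,0,0,y)$ vanishes to order $2$.
\end{itemize}
One lifting of $z$ changes the signs of $u_1,u_2$ and fixes the other coordinates. The curve $u_1=u_2=0$ on $X$ is fixed pointwise by $[G_P,G_P]$.

{\rm(b)} A point of the second kind has type $\frac12(1,1,1)$, and $z$ lifts to the scalars $\pm i$.
\end{lemma}

\begin{proof}
(a) The group $G_P$ has a normal subgroup $J$ isomorphic to $\SL_2(\bbF_5)$ or $\SL_2(\bbF_3)$. Both have trivial Schur multiplier. So the commutator subgroup $J^\sharp$ of the preimage of $J$ is isomorphic to $[J,J]$, which is $\SL_2(\bbF_5)$ or $Q_8$. The central involution $\tilde z$ of $J^\sharp$ lifts $z$ and is central in $G^\sharp$.

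In the non-quotient case, $\mu_2$ acts with weights $(1,1,1,0)$, and the order of $\varphi$ on the fixed axis is the number of points in the basket \cite[\S6]{Reid}. The group $G^\sharp$ preserves the eigenspaces of $\mu_2$, and $\tilde z$, being a commutator, acts trivially on the one-dimensional eigenspace.

In both cases the $(-1)$-eigenspace of $\tilde z$ therefore has dimension $2$, and it is irreducible for $J^\sharp$. The remaining one or two coordinates are semi-invariants of $G^\sharp$, so they are fixed by its commutator subgroup. Finally, $\mu_r$ acts on $u_1,u_2$ by scalars, which determines the weights of a terminal quotient singularity.

(b) Here $r\le3$ for $7{:}3$ and $r=2$ for $3^2{:}4$. So the Sylow $7$-subgroup, respectively the Sylow $3$-subgroup, of $G_P$ lifts to a normal subgroup $O$ of $G^\sharp$. If $O=\bbZ/7$, then $G^\sharp$ permutes its non-trivial characters in orbits of length $3$. If $O=(\bbZ/3)^2$, these orbits have length $4$, which is impossible in dimension $3$. Otherwise $O$ is non-abelian of order $27$ and acts irreducibly. So $G^\sharp$ is irreducible, $\mu_r$ consists of scalars, and $r=2$. Now the odd order group $7{:}3$, or $O$, lifts to an irreducible subgroup that commutes with the liftings of $z$. These liftings are thus scalars different from $\pm1$ with square $\pm1$.
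\end{proof}

\begin{proposition}\label{even}
There is no point of the first kind with even index.
\end{proposition}

\begin{proof}
Let $P$ be such a point. Put $I=[G_P,G_P]$, and let $\Gamma$ be the union of the curves through $P$ fixed pointwise by $I$. Since $r$ is even, the reflection $x\mapsto-x$ is also a lifting of $z$. So, near $P$, the surface $F$ is given by $x=0$ and the curve $\Gamma$ by $u_1=u_2=0$. Their local intersection number is $1/r$ in the quotient case and $1$ in the other case.

The non-Gorenstein points on $\Gamma$ are fixed by $I\supset Q_8$, so they are of the first kind. By \eqref{basket}, the points of the first kind form a single orbit, or two orbits of length $6$ or $7$ consisting of points $\frac12(1,1,1)$. In an orbit of length $6$, $7$ or $15$, the group $I$ fixes at most one point. An orbit of length $14$ consists of points $\frac12(1,1,1)$, and $I$ fixes two of them. So the non-Gorenstein points on $\Gamma$ are $P$ alone, or two points $\frac12(1,1,1)$. By \eqref{meet}, $\Gamma$ meets $F$ only at these points.

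If $r=4$, then $F\cdot\Gamma=\frac14\le H\cdot\Gamma$, since $4H$ is Cartier. If $r=2$, then $F\cdot\Gamma$ equals $\frac12$ or $1$. In this case $H-F$ is Cartier along $\Gamma$. Indeed, at the points of index $2$ both $x$ and a generator of the canonical sheaf of the cover are odd, and at a Gorenstein terminal point every $\bbQ$-Cartier Weil divisor is Cartier \cite[Lemma 5.1]{Crepant}. So $H\cdot\Gamma$ is positive and congruent to $F\cdot\Gamma$ modulo $\bbZ$, and again $F\cdot\Gamma\le H\cdot\Gamma$.

Thus $F\equiv\lambda H$ with $\lambda\le1$. By Lemma~\ref{K3}, $F$ is smooth and $\bar G$ acts faithfully on it. The stabilizer of $P$ in $\bar G$ contains $\frakA_4$, which has no faithful representation on the plane $T_PF$. This is a contradiction.
\end{proof}

By \eqref{basket}, if $X$ is not Gorenstein, its non-Gorenstein points form a single orbit, of length $N$, of one of two types:
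\begin{itemize}
\item[($\alpha$)] points $\frac13(1,1,2)$ of the first kind, with $N=6$ for $\frakA_6$ and $N=7$ for $\PSL_2(\bbF_7)$;
\item[($\beta$)] points $\frac12(1,1,1)$ of the second kind, with $N=10$ for $\frakA_6$ and $N=8$ for $\PSL_2(\bbF_7)$.
\end{itemize}
We put $N=0$ if $X$ is Gorenstein.

\begin{lemma}\label{lefschetz}
Suppose that $F=0$. Let $C$ be the union of the $z$-fixed curves, and let $d=H\cdot C$. There is an integer $p\ge0$ such that
\[
\begin{array}{lll}
d+p=8,& h^+-h^-=3-\frac p2& \text{if $X$ is Gorenstein},\\[3pt]
d+p=8+\frac{8N}3,& h^+-h^-=3+N-\frac p2& \text{in case }(\alpha),\\[3pt]
d+p=8+2N,& h^+-h^-=3+\frac N2-\frac p2& \text{in case }(\beta).
\end{array}
\]
Moreover, $p$ is divisible by $10$ if $\bar G=\frakA_6$, and by $8$ if $\bar G=\PSL_2(\bbF_7)$.
\end{lemma}

\begin{proof}
Let $L(m)$ be the alternating sum of the traces of $z$ on the groups $H^j(X,mH)$. Resolve the Gorenstein singular points equivariantly. This does not change $L(m)$, and it gives an orbifold, to which we apply the holomorphic Lefschetz formula \cite{Kawasaki}. There are three kinds of terms.

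First, each non-Gorenstein point contributes
\[
c(m)=\frac1r\sum_\gamma\frac{(\det\gamma)^m}{\det(1-\gamma^{-1})},
\]
where $\gamma$ runs over the liftings of $z$ without eigenvalue $1$. Second, $z$ acts trivially on the canonical sheaf along $C$, so the proper transform of $C$ contributes $dm/4$ plus a constant. Third, the remaining components lie over Gorenstein fixed points $Q$. They contribute $\varepsilon_Q^mc_Q$, where $\varepsilon_Q=\pm1$ is the action of $z$ on the canonical sheaf at $Q$ and $c_Q$ is a constant. Hence
\[
L(m)=\frac{dm}4+a+(-1)^m\frac p8+Nc(m),\qquad p=8\sum_{\varepsilon_Q=-1}c_Q,
\]
for some constant $a$. Serre duality gives $L(-1-m)=-L(m)$. The function $c$ satisfies the same identity, because the set of the $\gamma$ is closed under inversion. So $a=d/8$.

Let $\varepsilon_Q=-1$. Then $Q\notin C$, so $Q$ is an isolated fixed point. If $Q$ is singular, the $(+1)$-eigenspace of $z$ in $\bbC^4$ has dimension at most $1$. It is not zero, for otherwise the equation of $X$ would be even and $\varepsilon_Q=1$. So, whether $Q$ is smooth or not, the $(-1)$-eigenspace of $z$ in $T_QX$ has dimension $3$. The ideal of the fixed scheme is generated by three anti-invariant functions, and they form a regular sequence.

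Let $\ell_Q\ge1$ be the colength of this ideal, and let $\sigma$ be the sign character of $\langle z\rangle$. Near $Q$, the Koszul complex gives $(1-\sigma)^3[\calO_X]=\ell_Q[\calO_Q]$ in the equivariant Grothendieck group of coherent sheaves. By the localization theorem \cite{BFQ}, $c_Q=\ell_Q/8$.

A representation of $Q_8$ on which $z=-1$ has even dimension, so the stabilizer of $Q$ contains no $Q_8$. Thus $p$ is a sum, with repetitions, of indices of subgroups of $\bar G$ that contain no four-group.

In case ($\alpha$) we have $\gamma=\diag(-\zeta,-\zeta,\zeta^2)$, where $\zeta$ is one of the two primitive cube roots of unity. This gives $c(0)=-\frac13$ and $c(1)=0$. In case ($\beta$) we have $\gamma=\pm i$, which gives $c(0)=c(1)=-\frac14$. By Kawamata--Viehweg vanishing, $L(0)=1$ and $L(1)=h^+-h^-$. The formulas follow. They show that $p\le28$ for $\frakA_6$ and $p\le26$ for $\PSL_2(\bbF_7)$. The divisibility now follows from (G1).
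\end{proof}

\begin{proposition}\label{gorenstein}
The threefold $X$ is Gorenstein.
\end{proposition}

\begin{proof}
Let $P$ be a point of type ($\alpha$) or ($\beta$). No lifting of $z$ at $P$ is a reflection, so $F$ lies in the Gorenstein locus and is Cartier.

Suppose that $F\neq0$. In case ($\alpha$), the $z$-fixed curve through $P$ meets the ample divisor $F$, against \eqref{meet}. In case ($\beta$), let $A$ generate $\Pic(X)^G\cong\bbZ$. Each invariant line bundle has a unique linearization by the universal central extension of $G$. Thus the involution acts by a well-defined sign on its fibre at any $z$-fixed point. On $\calO_X(F)=A^{\otimes k}$ this sign is $-1$ along $F$ and $+1$ at $P$. So $k$ is odd, and the sign of $A$ at $P$ is $+1$. But the sign of $\calO_X(2H)$ at $P$ is $(i^3)^2=-1$, a contradiction.

So $F=0$. We claim that $H^+=0$. On the index one cover at $P$, a section in $H^+$ has the form $f\,\partial_1\wedge\partial_2\wedge\partial_3$, and it is invariant under all liftings of $z$.
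\begin{itemize}
\item In case ($\alpha$), each monomial $u_1^{a_1}u_2^{a_2}x^b$ of $f$ has $a_1+a_2$ even and $a_1+a_2+2b\equiv1\bmod3$. Hence $a_1+a_2+2b\ge4$. So $f$ has order at least $\frac43$ along the exceptional divisor of the blow-up with weights $\frac13(1,1,2)$. This divisor has log discrepancy $\frac43$ with respect to $X$.
\item In case ($\beta$), each monomial of $f$ has degree congruent to $3$ modulo $4$. So $f$ has order at least $\frac32$ along the exceptional divisor of the blow-up of $P$. This divisor has log discrepancy $\frac32$ with respect to $X$.
\end{itemize}
If $H^+\neq0$, the corresponding linear system therefore has a divisor of log discrepancy $\le0$ with centre $P$. This divisor is not invariant, against Lemma~\ref{pairs}. The claim is proved.

Now Lemma~\ref{lefschetz} gives the following values.
\[
\begin{array}{c|c|c|l|l}
\bar G&\text{case}&d+p&\quad p&\quad h^-\\ \hline
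\frakA_6&(\alpha)&24&0,10,20&-9,\,-4,\,1\\
\frakA_6&(\beta)&28&0,10,20&-8,\,-3,\,2\\
\PSL_2(\bbF_7)&(\alpha)&80/3&0,8,16,24&-10,\,-6,\,-2,\,2\\
\PSL_2(\bbF_7)&(\beta)&24&0,8,16,24&-7,\,-3,\,1,\,5
\end{array}
\]
By (G2), $h^-$ is zero or an even number $\ge4$. None of these values is possible.
\end{proof}

\section{The anticanonical model}
On its $4$-dimensional representation, $\SL_2(\bbF_7)$ has invariants $\phi_4$ and $\phi_6$ of degrees $4$ and $6$. It acts faithfully on the smooth Fano threefolds
\[
X_4=\{t^4=\phi_4\}\subset\bbP^4,\qquad X_6=\{w^2=\phi_6\}\subset\bbP(1,1,1,1,3),
\]
see \cite[\S1]{BCDP}. Both are irrational \cite{IM}, \cite{Iskovskikh}.

\begin{theorem}\label{fano}
Let $X$ be as in Section 5. Then $G=\SL_2(\bbF_7)$, and $X$ is $X_4$ or $X_6$.
\end{theorem}

\begin{proof}
Assume the contrary. By Proposition~\ref{gorenstein}, $X$ is Gorenstein. It is shown in \cite[\S\S2--3]{BCDP} that in this situation $\Pic(X)=\bbZ H$, the divisor $H$ is very ample, and the image of $X$ in $\bbP^{g+1}$ is an intersection of quadrics. The threefold $X$ deforms to a smooth Fano threefold with the same Picard group \cite{Namikawa}, \cite{JR}. Hence $g\le12$, that is, $h^++h^-\le14$. Since $z$ acts non-trivially on $X$, both $H^+$ and $H^-$ are non-zero.

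\emph{Suppose that $F\neq0$.} The involution $z$ acts by $-1$ on the canonical sheaf along $F$, so every section in $H^+$ vanishes on $F$. By Lemma~\ref{K3}, $F$ is a smooth hyperplane section and $h^+=1$. The fixed locus of $z$ in $\bbP^{g+1}$ consists of this hyperplane and one point. The point is fixed by $G$, so it does not lie on $X$.

Thus $\pi\colon X\to Y=X/\langle z\rangle$ is ramified exactly along $F$. As $X$ is smooth along $F$, the quotient $Y$ has terminal Gorenstein singularities, and it has Picard rank $1$. The projection from the fixed point defines an ample line bundle $A$ on $Y$ with $\pi^*A=H$ and $H^0(Y,A)=H^-$. The formula $K_X=\pi^*K_Y+F$ gives $-K_Y=2A$. So $Y$ is a del Pezzo threefold, of even degree $\delta=h^--2$. We use the description of these threefolds in \cite[\S3]{GFano}, by which $\delta\le8$.
\begin{itemize}
\item If $\delta=2$, then $X$ is a quartic in $\bbP^4$, which is not an intersection of quadrics.
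\item If $\delta=4$, then $Y$ is the base locus of a pencil of quadrics in $\bbP^5$, each of which is invariant. But $H^-$ is irreducible by (G2), so there is at most one invariant quadric.
\item If $\delta=6$, then $Y$ has Picard rank at least $2$.
\item If $\delta=8$, then $Y=\bbP^3$ and $A=\calO(2)$. The involution of the universal central extension of $G$ acts by $\pm1$ on linear forms, hence trivially on quadratic forms. This contradicts $H^0(Y,A)=H^-$, by the uniqueness of the linearization.
\end{itemize}

\emph{Suppose that $F=0$.} Then $H^+$ has no trivial summand. By Lemma~\ref{lefschetz}, either $d=8$ and $h^+-h^-=3$, or $\bar G=\PSL_2(\bbF_7)$, $d=0$ and $h^+-h^-=-1$. Since $h^-$ is even and $h^++h^-\le14$, the pair $(h^+,h^-)$ is $(7,4)$, $(3,4)$ or $(5,6)$. By (G2) the last pair is impossible, and in the first two cases $\bar G=\PSL_2(\bbF_7)$ and $H^+$ is irreducible.

If $h^+=3$, then $X\subset\bbP^6$ is cut out by three quadrics. Their restrictions to the $z$-fixed plane span a subrepresentation of $S^2H^+$, which is irreducible of dimension $6$. So these restrictions vanish, and the plane lies in $X$. This contradicts $F=0$.

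If $h^+=7$, then $C$ is a curve of degree $8$ in the $z$-fixed subspace $\bbP^6$. An invariant component of $C$ would span $\bbP^6$, and would have genus $\le2$ by Castelnuovo's bound. This contradicts (G3) and the absence of fixed points. By (G1), $C$ is therefore an orbit of eight lines, with stabilizer $7{:}3$. But the restriction of $H^+$ to $7{:}3$ is a sum of irreducible representations of dimensions $1,3,3$. So there is no invariant line.
\end{proof}

\section{The classification}
\begin{theorem}\label{main}
A finite quasi-simple group embeds in $\Cr_3(\bbC)$ if and only if it is one of the eight groups
\[
\frakA_5,\quad \PSL_2(\bbF_7),\quad \frakA_6,\quad \SL_2(\bbF_8),\quad \frakA_7,\quad \PSp_4(\bbF_3),\quad 2.\frakA_5,\quad 3.\frakA_6.
\]
It acts faithfully on a rationally connected threefold if and only if it is one of these or one of
\[
\PSL_2(\bbF_{11}),\quad \SL_2(\bbF_7),\quad 2.\frakA_6.
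\]
\end{theorem}

\begin{proof}
By the results of \cite{Simple} and \cite{BCDP} recalled in the introduction, only the three groups $G$ remain to be considered. By Proposition~\ref{exist}, the groups $2.\frakA_6$ and $\SL_2(\bbF_7)$ act faithfully on rationally connected threefolds.

Conversely, let $G$ act faithfully and birationally on a rationally connected threefold. Regularize the action and run the equivariant minimal model program. We obtain a $G$-Mori fibre space $X\to S$.

If $S$ is a point, Theorem~\ref{fano} shows that $G=\SL_2(\bbF_7)$ and $X$ is irrational. If $S=\bbP^1$, then $G$ acts trivially on $S$, and a general fibre is an invariant rational surface. This contradicts Lemma~\ref{surface}.

Finally, let $S$ be a surface; it is rational. The kernel of the action on $S$ embeds in the automorphism group of a conic, so it is a proper normal subgroup and hence central. Therefore $G$ acts on $S$ through $\bar G$, the surface $S$ is equivariantly birational to $S_0$, and the generic fibre is a $G$-conic. By Proposition~\ref{nopoint}, $G\neq6.\frakA_6$ and the Brauer class of this conic is non-zero. The class is $\bar G$-invariant, so $X$ is irrational by Proposition~\ref{irrational}.
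\end{proof}

\begin{remark}
All three groups $G$ embed in $\Cr_4(\bbC)$. For $\SL_2(\bbF_7)$ and $2.\frakA_6$ this follows from (G2). For $6.\frakA_6$, tensor the module $E$ from the proof of Proposition~\ref{exist} with the generic fibre of $\calO_{\bbP^2}(1)$. The centre acts faithfully by scalars on the resulting plane over $\bbC(\bbP^2)$, which is a rational fourfold.
\end{remark}

We end with some questions that remain open.
\begin{itemize}
\item Can $2.\frakA_6$ or $\SL_2(\bbF_7)$ act faithfully on a stably rational threefold?
\item Is one of the conic bundles of Proposition~\ref{exist} unirational?
\item Which central products of quasi-simple groups embed in $\Cr_3(\bbC)$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AM} M. Artin, D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).
\bibitem{BFQ} P. Baum, W. Fulton, G. Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. 143 (1979).
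\bibitem{Beauville} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem{BCDP} J. Blanc, I. Cheltsov, A. Duncan, Yu. Prokhorov, \emph{Finite quasisimple groups acting on rationally connected threefolds}, Math. Proc. Cambridge Philos. Soc. 174 (2023), arXiv:1809.09226.
\bibitem{CKPZ} L. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, \emph{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.
\bibitem{CPS} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Which quartic double solids are rational?}, J. Algebraic Geom. 28 (2019).
\bibitem{CS} I. Cheltsov, C. Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.
\bibitem{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem{ATLAS} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, \emph{Atlas of finite groups}, Oxford, 1985.
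\bibitem{dFKX} T. de Fernex, J. Koll\'ar, C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem{Dolgachev} I. Dolgachev, \emph{Quartic surfaces with icosahedral symmetry}, Adv. Geom. 18 (2018).
\bibitem{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. 269 (2009).
\bibitem{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem{Iskovskikh} V. Iskovskikh, \emph{Birational automorphisms of three-dimensional algebraic varieties}, J. Soviet Math. 13 (1980).
\bibitem{IM} V. Iskovskikh, Yu. Manin, \emph{Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb. 86 (1971).
\bibitem{IJL} M. Iwai, C. Jiang, H. Liu, \emph{Miyaoka type inequality for terminal threefolds with nef anti-canonical divisors}, Sci. China Math. 68 (2025).
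\bibitem{JR} P. Jahnke, I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. 269 (2011).
\bibitem{Crepant} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).
\bibitem{Kawamata} Y. Kawamata, \emph{Boundedness of $\bbQ$-Fano threefolds}, Contemp. Math. 131 (1992).
\bibitem{Subadj} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. 120 (1998).
\bibitem{Kawasaki} T. Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. 16 (1979).
\bibitem{KX} J. Koll\'ar, C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).
\bibitem{Loginov} K. Loginov, \emph{Finite abelian groups acting on rationally connected threefolds I: Groups of product type}, arXiv:2408.11645.
\bibitem{Mukai} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).
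\bibitem{Namikawa} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. 6 (1997).
\bibitem{Simple} Yu. Prokhorov, \emph{Simple finite subgroups of the Cremona group of rank $3$}, J. Algebraic Geom. 21 (2012).
\bibitem{GFano} Yu. Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. 13 (2013).
\bibitem{Survey} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys 73 (2018).
\bibitem{RY} Z. Reichstein, B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. 52 (2000).
\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem{Shokurov} V. Shokurov, \emph{Prym varieties: theory and applications}, Math. USSR-Izv. 23 (1984).
\end{thebibliography}

\end{document}
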